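\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ideg}{Ideg}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\GL}{GL}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\Qbar{\overline{\QQ}}
\newcommand\Gm{\mathbb{G}_\mathrm{m}}
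\newcommand\Ga{\mathbb{G}_\mathrm{a}}
\newcommand\OO{\mathcal{O}}
\newcommand\HH{\mathrm{H}}
\newcommand\cG{\mathcal{G}}
\newcommand\cU{\mathcal{U}}

\title[Integral finiteness theorems for stacks]{Integral Hermite--Minkowski and Chevalley--Weil theorems for stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the Hermite--Minkowski and Chevalley--Weil theorems for stacks of Javanpeykar and Loughran hold over a finitely generated ring without inverting any primes, and we extend both theorems beyond Deligne--Mumford morphisms. As an application we show that, for stacks with affine stabilisers, arithmetic hyperbolicity descends along gerbes with connected stabilisers over $\Qbar$, but not over $\CC$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Many finiteness theorems for integral points on moduli stacks are proved by descent along a cover. Javanpeykar and Loughran \cite{JL} showed that any proper \'etale surjection can serve as such a cover, provided that one may shrink the base. In this paper we determine what happens when the base is kept fixed, and we study how far one can move away from proper \'etale morphisms.

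\subsection{Hermite--Minkowski for stacks}
Let $A\subset\CC$ be a $\ZZ$-finitely generated subring with fraction field $K$. By \cite[Thm.~1.1]{JL}, the integral proper \'etale stacks over $A$ of bounded degree and inertia degree are finite in number up to $K$-isomorphism. For finite \'etale schemes one has finiteness up to $A$-isomorphism \cite{HH}, and one would like the same for stacks. This is obtained in \cite[Thm.~3.9]{JL} when $\dim A=1$, or after inverting the possible inertia degrees. The general case depends on the finiteness of certain \'etale cohomology groups, which is left open in \cite[Rem.~3.6]{JL}.

Our first theorem settles the problem for every $A$. We say that two stacks over a scheme $B$ lie in the same \emph{genus} if they are isomorphic over the henselisation of $B$ at every point.

\begin{theorem}[Integral Hermite--Minkowski]\label{thm:HM}
Let $A\subset\CC$ be a $\ZZ$-finitely generated subring and let $n\in\NN$.
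\begin{enumerate}
\item The connected proper \'etale stacks $X$ over $A$ with
$$\max\{\deg(X/A),\Ideg(X/A)\}\leq n$$
fall into finitely many genera.
\item Let $X$ be a connected proper \'etale stack over $A$ with stabiliser $G$. The genus of $X$ consists of finitely many $A$-isomorphism classes if and only if $\dim A=1$ or the order of the centre $Z(G)$ is invertible in $A$.
\end{enumerate}
In particular, the stacks in $(1)$ form finitely many $A$-isomorphism classes if and only if $\dim A=1$ or $n!\in A^\times$.
\end{theorem}

The henselisation at the generic point is $K$, so part (1) strengthens \cite[Thm.~1.1]{JL}. It becomes false if henselisations are replaced by local rings (Remark \ref{rem:Wang}). Over a non-affine base we obtain finiteness whenever the fibres at the primes dividing $\#Z(G)$ are proper (Theorem \ref{thm:HM_general}).

Behind part (2) is the fact that $\HH^2(A,Z)$ is infinite for \emph{every} $A$ with $\dim A\geq2$ and \emph{every} finite \'etale commutative group scheme $Z$ of non-invertible order. The classes come from wildly ramified local covers. Over a smooth base such covers were analysed by Bloch--Kato \cite{BlK} and Kurihara \cite{Kur}, and the idea of combining them with the localisation sequence appears in an unrefereed online answer \cite{UQ}. To handle singular rings and twisted coefficients, we evaluate classes at $p$-adic points with large residue field.

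A finite \'etale morphism of schemes is the same as a smooth proper morphism of relative dimension zero. For stacks the second notion is more general, as the example $B\mu_p\to\Spec\ZZ$ shows. We call a smooth proper morphism of relative dimension zero with finite diagonal a \emph{stacky cover}. Its degree and inertia degree are defined in \S\ref{sec:covers}.

\begin{theorem}[Hermite--Minkowski for Artin stacks]\label{thm:HM_Artin}
Let $A\subset\CC$ be a regular $\ZZ$-finitely generated subring and let $n\in\NN$. There are only finitely many $A$-isomorphism classes of connected stacky covers $X$ of $\Spec A$ with $\max\{\deg(X/A),\Ideg(X/A)\}\leq n$ such that the identity component and the centre of each stabiliser are linearly reductive. If $\dim A=1$, no condition on the stabilisers is needed.
\end{theorem}

The condition holds for all stacky covers which are tame in the sense of \cite{AOV}. One cannot omit regularity or either half of the condition (Remark \ref{rem:sharp}).

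\subsection{Chevalley--Weil for stacks}
We say that a morphism $X\to Y$ of stacks over $A$ has the \emph{lifting property} if there is a faithfully flat finitely generated $A$-algebra $A'$ such that every object of $Y(A)$ lifts to $X(A')$. Finite \'etale surjections have this property by the classical Chevalley--Weil argument. The proof of \cite[Thm.~5.1]{JL} gives it for proper \'etale surjections after inverting some primes.

\begin{theorem}[Integral Chevalley--Weil]\label{thm:CW}
Let $A\subset\CC$ be a $\ZZ$-finitely generated subring.
\begin{enumerate}
\item Let $G$ be a finite group. The lifting property holds for all proper \'etale surjections with stabiliser $G$ between finitely presented stacks over $A$ if and only if $\dim A=1$ or $\#Z(G)\in A^\times$.
\item Suppose that $A=\OO_K[S^{-1}]$ for a number field $K$. Let $X\to Y$ be a gerbe between finitely presented stacks over $A$. Assume that the stabilisers of $Y_K$ are affine, and that those of $X_K\to Y_K$ are connected and affine. Then there is a finite extension $L/K$ such that every object of $Y(A)$ lifts to $X(\OO_L[S^{-1}])$.
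\end{enumerate}
\end{theorem}

Bartsch and Javanpeykar \cite[Appendix]{BJ} recently proved a Chevalley--Weil theorem for torsors under algebraic groups. They also point out that finiteness theorems for gerbes or Brauer classes lead to lifting results. Part (2) needs a different argument: the stabilisers may degenerate, and the fibres over $Y(A)$ need not form a finite set.

\subsection{Arithmetic hyperbolicity}
Let $k$ be an algebraically closed field of characteristic zero. Following \cite[\S4]{JL}, a finitely presented stack over $k$ is \emph{arithmetically hyperbolic} if, for each model over a $\ZZ$-finitely generated subring $A\subset k$, the $A$-points give only finitely many isomorphism classes of $k$-points. This property is invariant under proper \'etale surjections \cite[Thm.~5.1]{JL}; see \cite{JLM} for applications. We allow stabilisers of positive dimension.

\begin{theorem}\label{thm:AH}
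Let $X\to X'\to Y$ be morphisms of finitely presented stacks over $k$ with affine stabilisers. Suppose that $X\to X'$ is a gerbe with connected stabilisers and that $X'\to Y$ is a proper \'etale surjection. Assume that $k=\Qbar$, or that $I_{X/X'}\to X$ is a reductive group scheme. Then $X$ is arithmetically hyperbolic if and only if $Y$ is.
\end{theorem}

A gerbe is bijective on geometric points, and arithmetic hyperbolicity ascends along every gerbe \cite[Lem.~4.15]{JL}. It is natural to expect that it also descends along every gerbe. This is false.

\begin{theorem}\label{thm:counter}
Over $\CC$, there are arithmetically hyperbolic stacks of both of the following kinds:
\begin{enumerate}
\item an \'etale gerbe over an abelian surface;
\item a gerbe over an abelian threefold whose stabilisers are $\Gm$ and $\Ga$.
\end{enumerate}
\end{theorem}

A non-zero abelian variety is never arithmetically hyperbolic. So properness is needed in \cite[Thm.~5.1]{JL} even for gerbes, and the last assumption of Theorem \ref{thm:AH} cannot be removed. We do not know whether an example as in (1) exists over $\Qbar$.

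\subsection*{Outline of the paper}
In \S\ref{sec:coh} we study cohomology with coefficients of non-invertible order. Theorems \ref{thm:HM} and \ref{thm:HM_Artin} are proved in \S\ref{sec:HM}, and Theorem \ref{thm:CW} in \S\ref{sec:CW}. The proofs of Theorems \ref{thm:AH} and \ref{thm:counter} are in \S\ref{sec:AH}.

\begin{con}
An \emph{arithmetic scheme} is a separated flat $\ZZ$-scheme of finite type. Stacks are algebraic, with quasi-compact separated diagonal. Gerbes are as in \cite[Tag 06QB]{SP} and are finitely presented. The \emph{stabilisers} of $X\to Y$ are the geometric fibres of the relative inertia $I_{X/Y}\to X$. Reductive groups are connected. Cohomology is \'etale, except that we use fppf cohomology for non-smooth group schemes. The absolute Galois group of a field $F$ is denoted by $\Gamma_F$.
\end{con}

\section{Cohomology of arithmetic schemes}\label{sec:coh}
In this section we answer the question in \cite[Rem.~3.6]{JL}. Given a prime $p$ and a scheme $T$, we write $j:T[1/p]\to T$ for the inclusion and $\HH^r_p(T,-)$ for cohomology with supports in $T_{\FF_p}$.

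\subsection{Finiteness}
We start from the following known result \cite[Lem.~3.5]{JL}.

\begin{lemma}\label{lem:known}
Let $G$ be a finite \'etale group scheme over an arithmetic scheme $B$. Then $\HH^1(B,G)$ is finite. If $G$ is commutative of invertible order, then $\HH^r(B,G)$ is finite for all $r$.
\end{lemma}

For the rest of this section $G$ is commutative.

\begin{lemma}\label{lem:kernel}
If $B'\to B$ is a faithfully flat morphism of arithmetic schemes, then $\HH^2(B,G)\to\HH^2(B',G)$ has finite kernel.
\end{lemma}
\begin{proof}
By the \v{C}ech spectral sequence of this fppf cover, the kernel is an extension of a subquotient of $\HH^1(B'\times_BB',G)$ by a subquotient of $\HH^0(B'\times_BB'\times_BB',G)$. Both groups are finite.
\end{proof}

\begin{proposition}\label{prop:proper}
If $B_{\FF_p}$ is proper for every prime $p$ dividing the order of $G$, then $\HH^r(B,G)$ is finite for all $r$.
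\end{proposition}
\begin{proof}
We may assume that $G$ is $p$-primary. By Lemma \ref{lem:known} it suffices to treat $\HH^r_p(B,G)$. Choose an open immersion $u:B\to\overline B$ with $\overline B$ proper over $\ZZ$. The higher direct images of $u_!G$ on $\Spec\ZZ$ are constructible by properness, and constructible sheaves on open subsets of $\Spec\ZZ$ have finite cohomology \cite[Thm.~II.3.1]{Mil}. So $u_!G$ has finite cohomology on $\overline B$ and on $\overline B[1/p]$, whence $\HH^r_p(\overline B,u_!G)$ is finite. Since $B_{\FF_p}$ is open and closed in $\overline B_{\FF_p}$, this group has $\HH^r_p(B,G)$ as a direct summand.
\end{proof}

\subsection{Wild classes}\label{sec:wild}
Let $\zeta$ be a primitive $p$th root of unity and put $\lambda=\zeta-1$. Consider the following data:
\begin{itemize}
\item a noetherian scheme $T$, flat over $\ZZ$;
\item a finite \'etale commutative $p$-primary group scheme $G$ over $T$;
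\item a finite \'etale surjection $T_1\to T$ and an embedding $\ZZ/p\ZZ\to G_{T_1}$.
\end{itemize}
Put $T'=T_1\otimes_\ZZ\ZZ[\zeta]$ and let $\pi:T'\to T$ be the projection. Over $T[1/p]$ the morphism $\pi$ is finite \'etale, and $\zeta$ identifies $\mu_p$ with $\ZZ/p\ZZ$ on $T'[1/p]$. By adjunction we obtain a map $\tau:\pi_*\mu_p\to G$ on $T[1/p]$ which is non-zero on every stalk.

Let $\cU^r\subset\OO_{T'}^\times$ be the sheaf of units congruent to $1$ modulo $p^r$. There are exact sequences of \'etale sheaves on $T'$
$$1\to\cU^3\to\OO^\times\to(\OO/p^3)^\times\to1,\qquad 1\to j_!\mu_p\to\cU^2\xrightarrow{\,p\,}\cU^3\to1.$$
Away from $p$ the second one is the Kummer sequence. At a point of characteristic $p$ it is exact by Hensel's lemma, because $(1+p^2u)^p=1+p^3(u+ph(u))$ for some $h\in\ZZ[u]$. The sheaf $(\OO/p^3)^\times$ is supported on $T'_{\FF_p}$. Hence the two boundary maps and $\tau$ give a homomorphism
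$$\theta_T:\HH^0(T',(\OO/p^3)^\times)\to\HH^2_p(T',j_!\mu_p)=\HH^2_p(T,j_!\pi_*\mu_p)\to\HH^2_p(T,G),$$
which is compatible with pull-back of the data. If $u$ is a unit on $T'$, then $\theta_T(u)$ is, up to sign, the image of the Kummer class of $u$ under
\begin{equation}\label{eqn:Kummer}
\HH^1(T'[1/p],\mu_p)\xrightarrow{\,\tau\,}\HH^1(T[1/p],G)\to\HH^2_p(T,G).
\end{equation}
Indeed, the first boundary of $u$ is the image of $u^{\pm1}\in\HH^0(T'[1/p],\cU^3)$ in $\HH^1_p(T',\cU^3)$, and boundary maps anticommute.

\begin{proposition}\label{prop:infinite}
Let $B$ be a connected arithmetic scheme such that $B_{\FF_p}$ has an affine irreducible component $C$ of positive dimension. Let $G\neq0$ be finite \'etale, commutative and $p$-primary. Then $\HH^2(B,G)$ is infinite. More precisely, for any choice of data as above with $T=B$, the classes $\theta_B(1+\lambda a)$ with $a\in\HH^0(B',\OO/p^3)$ have infinite image in $\HH^2(B,G)$.
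\end{proposition}
\begin{proof}
Note that $1+\lambda a$ is a unit, as $\lambda$ is nilpotent modulo $p^3$. The kernel of $\HH^2_p(B,G)\to\HH^2(B,G)$ is finite by Lemma \ref{lem:known}, so we may work in $\HH^2_p(B,G)$.

We first construct $p$-adic points of $B$. Choose an affine open $\Spec D\subset B$ which meets $C$ and no other component of $B_{\FF_p}$. Put $s=\dim C$. By Noether normalisation for $D/p$, the $p$-adic completion $\widehat D$ is finite over $\Lambda=\ZZ_p\langle t_1,\dots,t_s\rangle$, say with $r$ module generators. The map $\Lambda\to\widehat D$ is injective, since $\Lambda$ is a domain of dimension $s+1$ and $p$ is not a zero divisor in $\widehat D$.

Let $q$ be any power of $p$. As $s\geq1$, there is a surjection from $\Lambda$ to the Witt vectors $W(\FF_q)$. Let $O$ be the quotient of $\widehat D$ by a prime lying over its kernel. Then $O$ is a complete local domain with finite residue field $\kappa\supset\FF_q$. It contains $W=W(\kappa)$, and $E=O[1/p]$ has degree at most $r$ over $E_0=W[1/p]$. Pull our data back to $O$. They descend to $W$, since $O$ and $W$ are henselian with the same residue field. Write $W'\to O'$ for the corresponding rings of functions on $T'$.

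The restriction map $\HH^0(B',\OO/p^3)\to O'/p^3$ is surjective. To see this, let $\mathcal N\subset\pi_*\OO_{B'}/p^3$ be the subsheaf of sections supported on $C$. It is coherent on an infinitesimal thickening of $C$, which is affine, and it is the whole sheaf over $\Spec D$. As $\Spec O/p^3\to B$ is a closed immersion, $\mathcal N\to O'/p^3$ is a surjection of coherent sheaves. It is therefore surjective on global sections.

It remains to bound from below the number of classes $\theta_O(u)$ with $u\in1+\lambda W'$. Put $m=\deg\pi$ and let $M\neq0$ be the image of $\tau$ over $E_0$. By \eqref{eqn:Kummer}, these classes are obtained through the maps
$$1+\lambda W'\to\HH^1(E_0,\pi_*\mu_p)\to\HH^1(E_0,M)\to\HH^1(E_0,G)\to\HH^1(E,G)\to\HH^2_p(O,G).$$
The ring $W'$ is a product of at most $m$ complete discrete valuation rings with uniformiser $\lambda$. So the first map has cokernel of order at most $p^m$. The cokernel of the second embeds in $\HH^2(E_0,\ker\tau)$, which has order at most $p^m$ by local duality. Tate's Euler characteristic formula \cite[Thm.~I.2.8]{Mil} gives
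$$\#\HH^1(E_0,M)\geq(\#M)^{[E_0:\QQ_p]}\geq q.$$
The kernels of the last three maps have orders at most $\#G$, $(\#G)^r$ and $\#G$. Indeed, the first is a quotient of $\HH^0(E_0,G/M)$, the second is represented by cocycles which factor through $\Gamma_{E_0}/\Gamma_E$, and the third is a quotient of $\HH^1(\kappa,G)$.

Thus there are at least $q\,p^{-2m}(\#G)^{-r-2}$ distinct classes $\theta_B(1+\lambda a)$. Since $q$ is arbitrary, the result follows.
\end{proof}

\section{Hermite--Minkowski for algebraic stacks}\label{sec:HM}
In this section we prove Theorems \ref{thm:HM} and \ref{thm:HM_Artin}. As in \cite[\S3]{JL}, the first step is a reduction to gerbes.

\subsection{Stacky covers and gerbes}\label{sec:covers}
The following extends \cite[Lem.~2.5]{JL}.

\begin{lemma}\label{lem:rigid}
A stacky cover $X$ of a noetherian scheme $B$ is a gerbe with finite flat inertia over a finite \'etale $B$-scheme $R$.
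\end{lemma}
\begin{proof}
Let $V\to X$ be a smooth presentation of pure relative dimension. Then $V\times_XV\to V\times_BV$ is a finite morphism between smooth $B$-schemes of the same relative dimension, hence is flat. So the diagonal and the inertia of $X$ are finite flat, and $X$ is a gerbe over an algebraic space $R$ \cite[Tag 06QJ]{SP}. The morphism $X\to R$ is a smooth universal homeomorphism of relative dimension zero. Hence $R\to B$ is \'etale and proper, and thus finite.
\end{proof}

If $X$ is connected, its stabilisers have a common order $e$. We put $\Ideg(X/B)=e$ and $\deg(X/B)=\deg(R/B)/e$, in agreement with \cite[\S2]{JL}. If both numbers are at most $n$, then $\deg(R/B)\leq n^2$. Over an arithmetic scheme this leaves finitely many possibilities for $R$, by Lemma \ref{lem:known}.

We use three facts from \cite[Ch.~IV]{Gir} on gerbes over $R$ which are locally isomorphic to $BG$. Their bands are classified by classes in $\HH^1(R,\Out(G))$. If a band $L$ has centre $Z$, then $\HH^2(R,Z)$ acts simply transitively on the set $\HH^2(R,L)$ of gerbes banded by $L$, provided that this set is non-empty. Finally, with a suitable sign convention, $\alpha\cdot BG$ has a section if and only if $\alpha$ lies in the image of $\HH^1(R,G/Z(G))\to\HH^2(R,Z(G))$.

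\subsection{Proper \'etale stacks}
\begin{theorem}\label{thm:HM_general}
Let $B$ be an integral arithmetic scheme.
\begin{enumerate}
\item The connected proper \'etale stacks over $B$ of bounded degree and inertia degree fall into finitely many genera.
\item Let $X$ be such a stack, with stabiliser $G$. If $B_{\FF_p}$ is proper for every prime $p\mid\#Z(G)$, then the genus of $X$ consists of finitely many $B$-isomorphism classes.
\item The converse of $(2)$ holds if $B$ is affine or $\dim B\leq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
There are finitely many possibilities for $R$ and $G$, and then for the band $L$ by Lemma \ref{lem:known}. Fix these. The centre $Z$ of $L$ is a finite \'etale form of $Z(G)$; let $Z_p$ be its $p$-primary part. The subgroup
$$N=\bigoplus_p\ker\bigl(\HH^2(R,Z_p)\to\HH^2(R[1/p],Z_p)\bigr)$$
has finite index in $\HH^2(R,Z)$ by Lemma \ref{lem:known}.

The base change of $R$ to a henselisation of $B$ is a finite union of henselian local schemes. Let $T$ be one of them, with residue field $\kappa$. If $p$ is invertible in $\kappa$, the $p$-part of $N$ vanishes on $T$ by definition. Otherwise $\HH^2(T,Z_p)=\HH^2(\kappa,Z_p)=0$, because $\kappa$ has $p$-cohomological dimension at most $1$. Hence each $N$-orbit in $\HH^2(R,L)$ lies in one genus. This proves (1).

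Under the hypothesis of (2), the group $\HH^2(R,Z)$ is finite for each of the finitely many possible pairs $(R,L)$, by Proposition \ref{prop:proper}. This proves (2).

For (3), suppose that $B_{\FF_p}$ is not proper for some $p\mid\#Z(G)$. This fibre is affine or has dimension one, so it has an affine irreducible component of positive dimension. The same then holds for $R_{\FF_p}$. By Proposition \ref{prop:infinite} the group $N$ is infinite, and so is the $N$-orbit of $X$. An isomorphism of $B$-stacks between two members of $\HH^2(R,L)$ induces an automorphism of the pair $(R,L)$ over $B$, and there are only finitely many such automorphisms. The orbit therefore contains infinitely many $B$-isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HM}]
The scheme $\Spec A/p$ is empty or has dimension $\dim A-1$. It is thus proper if and only if $p\in A^\times$ or $\dim A=1$, and Theorem \ref{thm:HM_general} gives (1) and (2). For the necessity in the last statement, consider $B(\ZZ/p\ZZ)$ with $p\leq n$.
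\end{proof}

\begin{remark}\label{rem:Wang}
Finiteness fails up to Zariski-local isomorphism. The reason is Wang's counterexample to Grunwald's theorem, used much as in \cite{Sal}. Let $F=\QQ(\sqrt{-7})$ and $A=\ZZ[\sqrt{-7}][t]$. The normalisation $\nu$ of $\Spec A$ identifies two copies of $\mathbb A^1_{\FF_2}$. The sequence $0\to\ZZ/8\ZZ\to\nu_*\ZZ/8\ZZ\to(\ZZ/8\ZZ)_{\mathbb A^1_{\FF_2}}\to0$ gives a map
$$\partial:\HH^1(\mathbb A^1_{\FF_2},\ZZ/8\ZZ)\to\HH^2(A,\ZZ/8\ZZ).$$
Let $\eta$ be the generic point of the fibre at $2$, and suppose that $\partial\chi$ vanishes over $A_\eta$. Then $\chi=\psi_1-\psi_2$, where the $\psi_i$ are the reductions of a class $\psi\in\HH^1(F(t),\ZZ/8\ZZ)$ which is unramified at the two points above $\eta$.

Denote reduction of coefficients modulo $2$ by a bar. If $\bar\psi$ ramifies at a closed point of $\mathbb A^1_F$, then $\psi$ is totally ramified there. The residue field then contains $\mu_8$, and hence $\sqrt2$. So the quaternion class $(\bar\psi,2)$ lies in $\Br\mathbb A^1_F=\Br F$. Its residues above $\eta$ are the $\bar\psi_i$, so these are constant, and so is $\bar\chi$. But $\chi\mapsto\bar\chi$ is a surjection onto the infinite group $\HH^1(\mathbb A^1_{\FF_2},\ZZ/2\ZZ)$. Therefore $\HH^2(A,\ZZ/8\ZZ)$ has infinite image in $\HH^2(A_\eta,\ZZ/8\ZZ)$.
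\end{remark}

\subsection{Artin stacks}
The centre of a finite flat group scheme need not be flat. We therefore avoid bands here, and count integral models instead.

\begin{lemma}\label{lem:neutral}
A gerbe $X$ over a henselian discrete valuation ring with finite or separably closed residue field $\kappa$ has a section.
\end{lemma}
\begin{proof}
Gerbes are smooth, so by Hensel's lemma it suffices to find a $\kappa$-point. Only the case of finite $\kappa$ needs an argument. Let $\sigma$ be the Frobenius. Over an extension of some degree $m$ there are an object $x$ and an isomorphism $\phi:\sigma^*x\to x$. The composite $\phi\circ\sigma^*\phi\circ\dots\circ(\sigma^{m-1})^*\phi$ lies in the finite group $\Aut(x)$. After replacing $m$ by a multiple it is trivial, and $\phi$ is then a descent datum.
\end{proof}

Let $O$ be a henselian discrete valuation ring with fraction field $F$ of characteristic $0$ and residue field $\kappa$ of characteristic $p$. Let $X_F$ be a gerbe over $F$ with finite stabiliser $G$. A \emph{model} of $X_F$ is a gerbe over $O$ with finite flat inertia, together with an identification of its generic fibre with $X_F$.

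\begin{lemma}\label{lem:models}
The following hold up to isomorphism of models.
\begin{enumerate}
\item If $\kappa$ is finite, then $X_F$ has finitely many models.
\item If $\kappa$ is separably closed, then $X_F$ has finitely many models whose stabiliser in characteristic $p$ has linearly reductive identity component and centre.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:neutral} a model has a section $x$, and so equals $B\cG$ with $\cG=\Aut(x)$. It is determined by $x_F$ and the extension $\cG$ of $\Aut(x_F)$ to $O$.

(1) There are finitely many choices for $x_F$, since $\Gamma_F$ has finitely many open subgroups of each index. Let $H$ be the Hopf algebra of $\cG$ and let $\widetilde H$ be its normalisation. By \cite{LS}, the left invariant linear forms on $H$ are the multiples of one form $\ell$, and the pairing $\ell(ab)$ on $H$ is perfect. The trace is invariant, so it equals $c\ell$ for some $c\in O$. Evaluating at $1$ shows that $c$ divides $e=\#G$. The dual of $H$ for the trace pairing is $c^{-1}H$, and it contains $\widetilde H$. Thus $e\widetilde H\subset H\subset\widetilde H$, which leaves finitely many choices for $H$.

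(2) The identity component $\Delta$ of $\cG$ is diagonalisable of $p$-power order \cite[\S2.3]{AOV}, and $\cG/\Delta$ is constant. The group $\cG$ is determined by the pair $\Delta_F\subset\cG_F$. Indeed, $\Delta$ is determined by its characters, the components of $\cG$ are $\Delta$-torsors, and a generic isomorphism of $\Delta$-torsors extends over $O$.

A geometric point of $X_F$ gives an extension of $\Gamma_F$ by $G$, whose splittings up to conjugacy correspond to the $F$-points of $X_F$. A model is thus determined by a splitting $s$ and the normal subgroup $D=\Delta(\overline F)$ of $G$. Fix $D$, and fix one model with this $D$, with splitting $s_0$ and group $\cG_0$. The splitting of any other such model is $s=cs_0$ for a cocycle $c$. Both $s$ and $s_0$ act on $D$ by the cyclotomic character, and both act trivially on $G/D$. Hence $c$ takes values in the subgroup $Q\subset G$ of elements which act trivially by conjugation on $D$ and on $G/D$.

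Over $\overline\kappa$ we have $\cG_0\cong\Delta\rtimes(G/D)$, and $Q/D$ is a constant central subgroup of this group. Its order is prime to $p$ by our hypothesis on the centre. As $D$ is central in $Q$, we get a canonical decomposition $Q=D\times Q'$ with $Q'\cong Q/D$. Therefore
$$[c]\in\HH^1(F,\Delta)\times\Hom(\Gamma_F,Q').$$
The second factor is finite, since $\Gamma_F$ is an extension of a procyclic group by a pro-$p$ group. The subgroup $\HH^1(O,\Delta)$ has finite index in the first factor, by Kummer theory. We can change $[c]$ by any element of this subgroup without changing the model, by twisting $x$ by a $\Delta$-torsor over $O$. So there are finitely many models.
\end{proof}

\begin{lemma}\label{lem:purity}
Let $X$ and $X'$ be gerbes with finite flat inertia over a regular arithmetic scheme $R$, and let $U=R[1/e]$ for some $e\in\NN$. An isomorphism $X_U\to X'_U$ extends over $R$ if it extends over the strict henselisation at each generic point of $R\setminus U$.
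\end{lemma}
\begin{proof}
Let $T$ be a scheme smooth over $X$. It is regular and $X'$ has finite diagonal, so $X'(T)\to X'(T_U)$ is fully faithful. Extensions of the given morphism are therefore unique, and their existence can be checked \'etale locally. By hypothesis the morphism extends outside a closed subset of $R$ of codimension at least two. \'Etale locally on $R$ we have $X'=B\cG$ with $\cG$ finite flat. On a regular scheme, $\cG$-torsors extend across closed subsets of codimension at least two (\cite[Lem.~2]{MB}, \cite[Thm.~7.1.3]{CS}). Hence the morphism extends over $R$. The same applies to its inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HM_Artin}]
We may fix $R$ and the inertia degree $e$. Over $U=R[1/e]$ the stack $X$ is a proper \'etale gerbe of invertible inertia degree. By Theorem \ref{thm:HM_general} we may thus fix $X_U$. By Lemma \ref{lem:purity}, the stack $X$ is then determined by the models which it induces at the finitely many generic points of $R\setminus U$. If $\dim A=1$, apply Lemma \ref{lem:models}(1) to the henselisations at these points. In general, apply Lemma \ref{lem:models}(2) to the strict henselisations.
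\end{proof}

\begin{remark}\label{rem:sharp}
The condition on the centre in Theorem \ref{thm:HM_Artin} is needed by Theorem \ref{thm:HM}. For regularity, take $A=\ZZ[2i][t]$. The conductor sequence gives $\Pic A=(\ZZ[i][t]/2)^\times/\langle i\rangle$, an infinite group killed by $2$. So there are infinitely many $\mu_2$-gerbes over $A$.

For the identity component we imitate Moret-Bailly's pencil of subgroups of $\alpha_p^2$. Let $p$ be odd, let $\varpi^{2p-1}=p$ and put $A=\OO_{\QQ(\varpi)}[t]$. Let $1+\varpi x$ and $1+\varpi y$ be the coordinates on $\mu_p^2$ over $A[1/p]$. For $g\in A$ put $z=(y-gx)/\varpi$. Then $x^p$ is $\varpi^p$ times a polynomial in $x$ of degree less than $p$, and likewise for $y$. It follows that $A[x,z]$ is free on the $x^iz^j$ with $0\leq i,j<p$. The comultiplication sends $z$ to $z_1+z_2+y_1y_2-gx_1x_2$, so $N_g=\Spec A[x,z]$ is a finite flat group scheme. This model of $\mu_p^2$, localised at $\varpi$, determines $g$ modulo $\varpi$. As $\Aut(\mu_p^2)$ is finite, the $N_g$ form infinitely many classes even up to fppf-local isomorphism. Hence there are infinitely many stacks $B(N_g\rtimes\{\pm1\})$, and all their stabilisers have trivial centre.
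\end{remark}

\section{Chevalley--Weil for algebraic stacks}\label{sec:CW}
In this section we prove Theorem \ref{thm:CW}. For a morphism $X\to Y$ and $y\in Y(A)$, we denote the fibre by $X_y$.

\subsection{Proper \'etale morphisms}
\begin{proof}[Proof of Theorem \ref{thm:CW}(1)]
Suppose that $\dim A=1$ or $\#Z(G)\in A^\times$. The degrees of the fibres $X_y$ are bounded, as $Y$ is quasi-compact. By Theorem \ref{thm:HM}, their connected components form finitely many $A$-isomorphism classes. Each of these has a point over a faithfully flat \'etale $A$-algebra. We take $A'$ to be the tensor product of these algebras.

Now suppose that $\dim A\geq2$ and that some prime $p\mid\#Z(G)$ is not invertible in $A$. Let $Y=\Spec A[y_0,\dots,y_{p-2}]$. Apply \S\ref{sec:wild} to the $p$-part of $Z(G)$, with $T_1=T=Y$. Let $\alpha\in\HH^2(Y,Z(G))$ be the image of $\theta_Y(1+\lambda\sum y_i\zeta^i)$, and put $X=\alpha\cdot BG$. By Proposition \ref{prop:infinite}, the classes $y^*\alpha$ with $y\in Y(A)$ form an infinite set. By Lemma \ref{lem:kernel}, this set remains infinite over any faithfully flat finitely generated $A$-algebra $A'$. But if $y$ lifts to $X(A')$, then $(y^*\alpha)_{A'}$ comes from the finite set $\HH^1(A',G/Z(G))$. So the lifting property fails.
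\end{proof}

\subsection{Gerbes with connected stabilisers}
\begin{lemma}\label{lem:index}
Let $X\to Y$ be a surjective morphism of finitely presented stacks over a field $K$, and suppose that $Y$ has affine stabilisers. There is an $n$ such that every object of $Y(K)$ lifts to $X$ over an extension of degree at most $n$.
\end{lemma}
\begin{proof}
By \cite[Prop.~3.5.9]{Kr}, the stack $Y$ is stratified by quotients $[V/\GL_r]$ of algebraic spaces. Every $K$-point of such a quotient lifts to $V$. After stratifying $V$ and choosing a presentation of $X\times_YV$, we may assume that $X$ and $Y$ are schemes, with $Y$ integral. The generic point of $Y$ lifts over a finite extension, which spreads out to a finite flat cover of a dense open subset. We conclude by noetherian induction.
\end{proof}

\begin{proposition}\label{prop:number}
Let $K$ be a number field, $S$ a finite set of finite places and $n\in\NN$. There is a finite extension $L/K$ with the following property. Let $X$ be a gerbe over $\OO_K[S^{-1}]$ such that $X_K$ has connected affine stabiliser of dimension at most $n$ and a point of degree at most $n$. Then $X$ has an $\OO_L[S^{-1}]$-point.
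\end{proposition}
\begin{proof}
Let $M$ be the algebraic fundamental group of the stabiliser of $X_K$. It belongs to a finite list of finitely generated abelian groups depending only on $n$. The band of $X_K$ makes $\Gamma_K$ act on $M$ through a finite group. Let $T$ be the torus with character group $\widehat T=\Hom(M,\ZZ)$. It is the largest toric quotient of the band, so $X_K$ defines a class $t\in\HH^2(K,T)$. This class is killed by $n!$. We use the following results, where $F$ is a totally imaginary finite extension of $K$.
\begin{enumerate}
\item[(a)] The gerbe $X$ has an $F$-point if and only if $t_F=0$ \cite[\S\S5--6]{Bor}.
\item[(b)] For a finite place $v$, the group $\HH^2(F_v,T)$ is dual to $\HH^0(F_v,\widehat T)$. The groups $\Sha^2(F,T)$ and $\Sha^1(F,\widehat T)$ of locally trivial classes are dual to each other \cite[\S\S I.2, I.4]{Mil}. In both cases restriction is adjoint to corestriction.
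\item[(c)] Let $G$ be the automorphism group of an $F$-point of $X$. There is an exact sequence
$$\HH^1(F,G)\to\bigoplus_v\HH^1(F_v,G)\xrightarrow{\,\mu\,}(M_{\Gamma_F})_{\mathrm{tors}}$$
\cite[Prop.~2.6]{Kot}. Under $\mu$, passing to a finite extension of $F$ corresponds to the transfer map on coinvariants; see \cite{BoK}.
\end{enumerate}

Let $N=n!\,N_1N_2$, where $N_1$ is a common multiple of the orders of all finite subgroups of $\Aut(M)$, and $N_2$ is a common multiple of the numbers $\#M_{\mathrm{tors}}$, for all $M$ in the list. For every finite $\Theta\subset\Aut(M)$, the integer $N$ kills $\HH^1(\Theta,\widehat T)$ and $(M_\Theta)_{\mathrm{tors}}$.

Choose a totally imaginary finite extension $F_0/K$, with $s$ places above $S$. By weak approximation there is a tower $F_0\subset F_1\subset\cdots$ in which every step has degree $N$, and local degree $N$ at each place above $S$. Put $L=F_{(s+1)N+3}$. This field does not depend on $X$.

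Given $X$, attach to $F_i$ the orders of the images in $\Aut(M)$ of $\Gamma_{F_i}$ and of the $s$ decomposition groups above $S$. These $s+1$ positive integers are at most $N$ and do not increase with $i$. Call a step \emph{stable} if none of them changes. There are at least three stable steps below $L$.

Consider the first stable step. For a place above $S$, restriction is bijective on $\HH^0(-,\widehat T)$, so corestriction is multiplication by $N$. By (b), the class $t$ becomes trivial at all places above $S$. It is trivial at the other finite places by Lemma \ref{lem:neutral}. Thus $t$ lies in $\Sha^2$ from this step on.

In the second stable step, restriction is bijective on $\HH^1(-,\widehat T)=\HH^1(\Theta,\widehat T)$, where $\Theta$ is the image of the Galois group. So corestriction is multiplication by $N$, which is zero. By (b) the class $t$ becomes trivial, and by (a) the gerbe $X$ acquires a point.

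Let $F'/F$ be the third stable step. Choose $x\in X(F)$ and put $G=\Aut(x)$. For each finite place $v$ of $F$ not above $S$, Lemma \ref{lem:neutral} gives a point $x_v$ of $X$ over the henselian local ring at $v$. For almost all $v$ we take $x_v$ to extend $x$. Let $c_v\in\HH^1(F_v,G)$ be the class of $\Isom(x,x_v)$, and let $c_v$ be trivial at the remaining places. The transfer for $F'/F$ is multiplication by $N$, so it kills $\mu((c_v))$. By (c), some twist $x'\in X(F')$ of $x$ is isomorphic to $x_v$ over $F'_w$, for all such $v$ and all $w\mid v$.

These isomorphisms exist already over the henselisations, as the varieties $\Isom(x',x_v)$ are smooth. The point $x'$ spreads out to a dense open subset of $\Spec\OO_{F'}[S^{-1}]$. By \'etale descent we can glue it to the $x_v$ at the finitely many missing places. This gives a point over $\OO_{F'}[S^{-1}]$, and hence over $\OO_L[S^{-1}]$.
\end{proof}

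\begin{proof}[Proof of Theorem \ref{thm:CW}(2)]
The stabilisers of $X\to Y$ have bounded dimension. By Lemma \ref{lem:index}, we may apply Proposition \ref{prop:number} with a single $n$ to all the gerbes $X_y$.
\end{proof}

Over bases of higher dimension we have the following result.

\begin{proposition}\label{prop:reductive}
Let $A\subset k$ be a regular $\ZZ$-finitely generated subring and let $n\in\NN$. There is a $\ZZ$-finitely generated ring $A\subset A'\subset k$ with the following property. Every gerbe $X$ over $A$ whose inertia is reductive of relative dimension at most $n$, and whose generic fibre has a point of degree at most $n$, has an $A'$-point.
\end{proposition}
\begin{proof}
\'Etale locally $X$ is isomorphic to $BG$, for a split reductive group $G$ in a finite list. Fix $G$. The group $\Out(G)$ is constant and embeds in some $\GL_r(\ZZ)$. As $A$ is normal, the band of $X$ is given by a homomorphism $\pi_1(\Spec A)\to\Out(G)$ with finite image, and the order of this image is bounded. By Lemma \ref{lem:known}, a single finite \'etale extension $A\subset A_1\subset k$ trivialises all these bands. So $X_{A_1}=\alpha\cdot BG$ with $\alpha\in\HH^2(A_1,Z)$, where the centre $Z$ of $G$ is $\Gm^s\times Z_0$ with $Z_0$ finite.

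Let $c$ be the order of the centre of the derived group of $G$. Over a field where $X$ has a point, $\alpha$ comes from $\HH^1(-,G/Z)$, and so is killed by $c$. Thus $c\cdot n!$ kills $\alpha$ over $\mathrm{Frac}(A_1)$. As $A_1$ is regular, $\HH^2(A_1,\Gm)$ injects into $\Br\mathrm{Frac}(A_1)$. Hence $N=c\cdot n!\cdot\#Z_0$ kills $\alpha$. The restriction of $\alpha$ to $A_1[1/N]$ therefore comes from the finite group $\HH^2(A_1[1/N],Z[N])$. So only finitely many gerbes occur over $A_1[1/N]$. Choose a $k$-point on each, and take $A'$ so that all these points are defined over it.
\end{proof}

\section{Arithmetic hyperbolicity}\label{sec:AH}
We now apply the lifting results to arithmetic hyperbolicity, and then construct the examples of Theorem \ref{thm:counter}.

\subsection{Descent along gerbes}
\begin{proof}[Proof of Theorem \ref{thm:AH}]
By \cite[Thm.~5.1]{JL} we may assume that $X'=Y$. If $Y$ is arithmetically hyperbolic then so is $X$, by \cite[Lem.~4.15]{JL}. Conversely, spread $X\to Y$ out to a gerbe $\mathcal X\to\mathcal Y$ over a $\ZZ$-finitely generated subring $A\subset k$, with reductive inertia in the second case. It suffices to show that $\mathcal Y(A)$ gives finitely many $k$-points whenever $A$ is regular, since every finitely generated subring of $k$ lies in such an $A$.

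If $k=\Qbar$, apply Theorem \ref{thm:CW}(2). In the reductive case, apply Lemma \ref{lem:index} and Proposition \ref{prop:reductive}. Either way we obtain a $\ZZ$-finitely generated ring $A'\subset k$ such that all of $\mathcal Y(A)$ lifts to $\mathcal X(A')$. The latter gives finitely many $k$-points, as required.
\end{proof}

\subsection{Gerbes over abelian varieties}
Let $g\in\{2,3\}$. Let $(Y,\Theta)$ be a complex principally polarised abelian variety whose moduli point lies over the generic point of $\mathcal A_{g,\QQ}$. Put $J=\ZZ/2\ZZ$ if $g=2$, and $J=\Gm$ if $g=3$.

\begin{lemma}\label{lem:sphere}
There are a smooth divisor $D\subset Y$, a $J$-torsor $\xi$ on $D$, and a smooth map $\gamma:S^{g-1}\to D(\CC)$ which is null-homotopic in $Y(\CC)$, such that $\gamma^*\xi$ is topologically non-trivial.
\end{lemma}
\begin{proof}
For $g=2$, take a smooth curve $D\in|3\Theta|$. It has genus $10$, and $\pi_1(D)\to\pi_1(Y)$ is surjective. So some character $\pi_1(D)\to\ZZ/2\ZZ$ is non-trivial on the kernel.

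For $g=3$, take a smooth curve $C\subset Y$. For large $m$ there is a smooth $D\in|m\Theta|$ containing $C$ \cite{KA}, and $C^2=2g(C)-2-m\Theta\cdot C<0$ on $D$. Let $\xi$ correspond to $\OO_D(C)$. Restriction $\HH^2(Y,\QQ)\to\HH^2(D,\QQ)$ is an injective map of Hodge structures, and $Y$ has Picard number one. So $c_1(\xi)$ is not in its image. By Lefschetz we have $\pi_1(D)=\pi_1(Y)$, and $Y$ is aspherical. By Hopf's theorem, the image therefore consists of the classes which vanish on $\pi_2(D)$. This gives the required sphere.
\end{proof}

Let $\mathcal K$ be the dilatation of $J_Y$ in the unit section over $D$. For $g=2$ it is the open subgroup of $J_Y$ obtained by removing the non-trivial section over $D$. For $g=3$ it is locally $\Spec\OO_Y[u,(1+fu)^{-1}]$, where $f$ is an equation for $D$; its fibres are $\Ga$ over $D$ and $\Gm$ elsewhere. On the small \'etale site of $Y$ there is an exact sequence
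$$1\to\mathcal K\to J\to i_*J\to1,$$
where $i:D\to Y$ is the inclusion. Let $X\to Y$ be the gerbe whose class in $\HH^2(Y,\mathcal K)$ is the boundary of $\xi$. It is \'etale when $g=2$.

Spread everything out to $\mathcal X,\mathcal Y,\mathcal D,\xi$ over a subring $A\subset\CC$ which is smooth over $\ZZ$, with $\mathcal D$ smooth over $A$. Let $T$ be the connected component of $\Spec A\otimes\CC$ containing the point given by the inclusion $A\subset\CC$. Then $T$ dominates $\mathcal A_{g,\CC}$, so $\mathcal Y(T)$ is finitely generated by the Lang--N\'eron theorem. For $y\in\mathcal Y(T)$ we have the implication
\begin{equation}\label{eqn:extend}
y\text{ lifts to }\mathcal X(T)\quad\Longrightarrow\quad\text{the torsor }y^*\xi\text{ on }y^{-1}\mathcal D\text{ extends to }T.
\end{equation}
This is trivial if $y^{-1}\mathcal D=T$. Otherwise $y^{-1}\mathcal D$ is a Cartier divisor, and we use the corresponding exact sequence on $T$.

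\subsection{Betti maps}
Let $\widetilde T$ be the universal cover of $T(\CC)$, and let $\tau$ be the period map from $\widetilde T$ to the Siegel upper half space. A section $y\in\mathcal Y(T)$ has a holomorphic logarithm $\ell:\widetilde T\to\CC^g$. Write $\ell=a+b\tau$ with real row vectors $a$ and $b$. The real analytic map $\beta=(a,b):\widetilde T\to\RR^{2g}$ is the \emph{Betti map} of $y$. It is well defined up to $\ZZ^{2g}$.

Choose a basis of $\mathcal Y(T)$ modulo torsion, with Betti maps $\beta^{(1)},\dots,\beta^{(r)}$. For $v\in\RR^r$ put $\beta_v=\sum v_i\beta^{(i)}$. The rank of the Betti map of a section was studied by Andr\'e--Corvaja--Zannier \cite{ACZ}. We need the following version for real linear combinations.

\begin{lemma}\label{lem:Betti}
If $v\neq0$, then $\beta_v$ is a submersion at some point.
\end{lemma}
\begin{proof}
Write $\beta_v=(a,b)$. The function $\ell=a+b\tau$ is holomorphic, and $da+db\,\tau=d\ell-b\,d\tau$. So $\beta_v$ is a submersion at $t$ if and only if the complex linear map $d\ell-b(t)\,d\tau$ to $\CC^g$ is surjective at $t$. Suppose that this never happens.

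Let $\Omega\subset\widetilde T$ be the non-empty open set where $\tau$ is a submersion. Let $\Xi\subset\Omega\times\CC^g$ be the complex analytic set of pairs $(t,w)$ such that $d\ell-w\,d\tau$ is not surjective at $t$. For $w\neq0$, the map $P\mapsto wP$ from symmetric matrices to $\CC^g$ is surjective. Hence, for fixed $t$, the projective variety of those $[w_0:w]$ for which $w_0\,d\ell-w\,d\tau$ is not surjective misses the hyperplane $w_0=0$. It is therefore finite, and $\dim\Xi\leq\dim T$.

The graph of $b$ over $\Omega$ is a manifold of real dimension $2\dim T$ inside $\Xi$. Near some point it is thus a complex manifold, and $b$ is holomorphic there. Being real valued, $b$ is constant there, and then so is $a=\ell-b\tau$. By analyticity $\beta_v$ is constant on $\widetilde T$.

The monodromy of $\beta^{(i)}$ defines a class $c_i\in\HH^1(\pi_1(T),\ZZ^{2g})$. Since $\beta_v$ is constant, $\sum v_ic_i$ vanishes in real cohomology. So there is also a non-trivial integral relation among the $c_i$. It gives a non-torsion section $y$ with a single-valued logarithm on $T$. Dividing this logarithm by $m$ yields a holomorphic, hence algebraic, section of the finite \'etale cover $[m]^{-1}(y)$ of $T$. Thus $y$ is divisible by every $m$ in the finitely generated group $\mathcal Y(T)$, which is absurd.
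\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We show that $X$ is arithmetically hyperbolic. The map $X\to Y$ is bijective on isomorphism classes of $\CC$-points, the ring $A$ can be taken arbitrarily large, and $\mathcal Y(A)\subset\mathcal Y(T)$. So it suffices to show that only finitely many $y\in\mathcal Y(T)$ lift to $\mathcal X(T)$.

Suppose that $y_1,y_2,\dots$ are distinct sections which lift, with coordinates $v_n\in\ZZ^r$. Then $|v_n|\to\infty$, and we may assume that $v_n/|v_n|$ converges to some $v\neq0$. By Lemma \ref{lem:Betti} there is a small embedded closed ball $\Sigma\subset\widetilde T$ of real dimension $2g$, with centre $t_0$, on which $\beta_v$ is a diffeomorphism onto its image.

By Ehresmann's theorem, $\gamma$ can be transported to a smooth family of maps $\gamma_t:S^{g-1}\to\mathcal D_t(\CC)$, for $t\in\Sigma$, with the properties in Lemma \ref{lem:sphere}. These maps are null-homotopic in $\mathcal Y_t(\CC)$. In Betti coordinates they therefore lift to a smooth map $\widetilde\gamma:\Sigma\times S^{g-1}\to\RR^{2g}$.

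Choose a Betti map $\beta_n$ of $y_n$ with $\beta_n(t_0)\in[0,1]^{2g}$. It differs from $\beta_{v_n}$ by a constant. Hence
$$\frac{\beta_n(t)-\widetilde\gamma(t,u)}{|v_n|}\longrightarrow\beta_v(t)-\beta_v(t_0)$$
in the $C^1$ topology on $\Sigma\times S^{g-1}$. By the implicit function theorem, for large $n$ there is a continuous map $h:S^{g-1}\to\Sigma$ with $\beta_n(h(u))=\widetilde\gamma(h(u),u)$ for all $u$. This means that
$$y_n(h(u))=\gamma_{h(u)}(u).$$
So $h$ defines a sphere in $(y_n^{-1}\mathcal D)(\CC)$. Since $\Sigma$ is contractible, this sphere is null-homotopic in $T(\CC)$, and $h^*y_n^*\xi\cong\gamma_{t_0}^*\xi$ is topologically non-trivial. Therefore $y_n^*\xi$ does not extend to $T$, contradicting \eqref{eqn:extend}.
\end{proof}

\end{document}
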